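# The Carrell–Kaveh surjectivity criterion by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the Borel subgroup $B\subset SL_2(\mathbb C)$ act on a smooth projective variety $X$ so that its unipotent radical has a single fixed point. Carrell and Kaveh showed that, for a $B$-stable subvariety $Y$, the map $H^*(X)\to H^*(Y)$ is surjective exactly when $H^*(Y)$ is generated by Chern classes of $B$-equivariant vector bundles. We give a short proof from textbook facts. It compares two filtrations on the space of functions on the torus-fixed points. One is contained in the other, and their dimensions have the same symmetry, so they are equal.

## 1. Introduction

Let $B=TU\subset SL_2(\mathbb C)$ be the upper triangular group, with diagonal torus $T$ and unipotent radical $U$. Throughout, $X$ is a *$B$-regular variety* of dimension $n$: a smooth complex projective $B$-variety on which $U$ has exactly one fixed point $o$. We let $Y\subset X$ be a nonempty closed $B$-stable subvariety, possibly singular or reducible.

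Cohomology has complex coefficients. A *$B$-bundle* is a $B$-equivariant algebraic vector bundle. Let
$$C(Y)\subset H^*(Y),\qquad C_T(Y)\subset H_T^*(Y)$$
be the subalgebras generated by the ordinary, respectively $T$-equivariant, Chern classes of $B$-bundles on $Y$.

**Theorem** (Carrell–Kaveh [CK, Theorem 2]). *The following are equivalent:*

- (a) *$H^*(X)\to H^*(Y)$ is surjective, that is, $Y$ is principal;*
- (b) *$H^*(Y)=C(Y)$;*
- (c) *$H_T^*(X)\to H_T^*(Y)$ is surjective;*
- (d) *$H_T^*(Y)=C_T(Y)$.*

We prove more precisely that the images of the two restriction maps are $C(Y)$ and $C_T(Y)$ for every $Y$. When $H^{\mathrm{odd}}(Y)=0$, this is [CK, Theorem 13(ii)].

### Previous proofs

The proof in [CK] rests on a theorem of Brion and Carrell [BC, Theorem 1]: $H_T^*(X)$ is the coordinate ring of a certain affine curve $\mathcal Z\subset X\times\mathbb A^1$. Chern classes on $Y$ give regular functions on a subcurve (see also [BC, §7]), and these functions extend to $\mathcal Z$. The difficulty is to show that *every* regular function on $\mathcal Z$ comes from a cohomology class. I know of two earlier proofs of this.

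1. The proof in [BC, §6] uses the Akyildiz–Carrell description of $H^*(X)$ [AC1]. That description rests on the Carrell–Lieberman theorem [CL], and so on the Koszul spectral sequence and Hodge theory. Hausel and Rychlewicz [HR] extend this method to larger groups. Rychlewicz [R] extends it further and also describes the Chern subalgebra of singular subvarieties.

2. The proof in [BC, §9] is the more elementary one. It identifies the equivariant class of $X^T$ with a Jacobian determinant. It then shows that the Jacobian of a weighted homogeneous system of parameters does not lie in the ideal they generate, by an induction on the number of variables and a reduction to the unweighted case. It concludes with the cup product pairing.

### What is new

The contribution is a simpler proof, whose new step is the count in Proposition 4. This count replaces both of the arguments above. It needs only the symmetry of the Betti numbers and a regular sequence that both arguments already use [BC, Proposition 2].

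We therefore need neither the Carrell–Lieberman theorem nor the two Jacobian lemmas. Because we work with functions on a finite set, we also avoid the reducedness and the components of $\mathcal Z$, and the relative cohomology and limits of tori of [CK, §§5–6].

No result about regular varieties is assumed. Lemmas 1–3 are versions of known facts ([C, Lemma 1, Propositions 1 and 3] and [BC, Proposition 2, Lemma 1]), and we include their short proofs. Filtering the functions on the zeros of a vector field is an idea from [CL, ACL]. The symmetry of the Hilbert function of a complete intersection is classical and underlies the Cayley–Bacharach theorem [EGH].

Sections 3–5 prove (a)⇔(b) and show that these conditions imply (c) and (d). For the converse, [CK, proof of Corollary 14] asserts without argument that (d) forces $H^{\mathrm{odd}}(Y)=0$. Section 6 supplies this step by a short weight argument. It is independent of the rest and is our only use of Hodge theory.

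## 2. Notation and textbook facts

Put
$$\lambda(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad \varphi(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad h=\lambda'(1),\qquad e=\varphi'(0),\qquad u=\varphi(-\tfrac12).$$
Then
$$\lambda(t)\varphi(s)=\varphi(t^2s)\lambda(t),\qquad \operatorname{Ad}(u)h=h+e. \tag{1}$$

The group $B$ acts on functions, and on sections of $B$-bundles, by $(g\sigma)(x)=g\,\sigma(g^{-1}x)$. By differentiation, its Lie algebra acts on the regular sections over any open set. A section has *weight* $w$ if $\lambda(t)\sigma=t^w\sigma$. In that case $h\sigma=w\sigma$, and $e\sigma$ has weight $w+2$.

By Borel's fixed point theorem, every nonempty closed $U$-stable subset of $X$ contains $o$. In particular, $X$ is connected and $o\in Y$.

Write $H_T^*(\mathrm{pt})=\mathbb C[v]$, where $v$, of degree $2$, is the first Chern class of the character $\lambda(t)\mapsto t$. This character extends to $B$, so $v\in C_T(Y)$.

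We use four general facts.

**(F1) Torus actions** [BB]. Let $T$ act on a connected smooth projective variety $X$. Then $X^T$ is smooth, with tangent space $(T_pX)^T$ at $p$. Put $X_p^+=\{x:\lim_{t\to0}\lambda(t)x=p\}$.

- There is a component $K$ of $X^T$ for which $\{x:\lim_{t\to\infty}\lambda(t)x\in K\}$ is open, and $X_p^+=\{p\}$ for all $p\in K$. If $K$ is a point, this open set is equivariantly isomorphic to the tangent space at that point.
- If $X^T$ is finite, the classes of the closures of the cells $X_p^+$ form a basis of $H^*(X)$.

**(F2) Equivariant cohomology** [GKM]. For a projective $T$-variety $Y$, the restriction $H_T^*(Y)\to H_T^*(Y^T)$ becomes an isomorphism after inverting $v$. If $H^{\mathrm{odd}}(Y)=0$, then $H_T^*(Y)$ is a free $\mathbb C[v]$-module and $H_T^*(Y)/(v)=H^*(Y)$.

**(F3) Bundles.** A smooth projective $B$-variety has an ample $B$-equivariant line bundle [MFK, Corollary 1.6]. If $W$ is an irreducible subvariety of codimension $c$ and $E_\bullet$ is a finite locally free resolution of $\mathcal O_W$, then $[W]=\sum_i(-1)^i\operatorname{ch}_c(E_i)$ [F, Example 15.2.16].

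**(F4) Regular sequences** [BH, §2.1]. In a polynomial ring in $m$ variables of positive degrees, any $m$ homogeneous polynomials whose only common zero is the origin form a regular sequence.

## 3. Three lemmas

Let $\Omega=\{x\in X:\lim_{t\to\infty}\lambda(t)x=o\}$.

**Lemma 1.**

1. *Each $X_p^+$ is $B$-stable.*
2. *$\Omega$ is open and is an affine space, with coordinates $x_1,\dots,x_n$ of positive weights $a_1,\dots,a_n$.*
3. *$X^T$ is finite. The zero scheme of the vector field $h+e$ is the reduced set $uX^T$, and it lies in $\Omega$.*

*Proof.* If $x\in X_p^+$, then $\lambda(t)\varphi(s)x=\varphi(t^2s)\lambda(t)x\to p$ as $t\to0$. This proves part 1. It follows that every point of the component $K$ in (F1) is fixed by $U$. So $K=\{o\}$, which gives part 2.

Let $p\in X^T$. The closure of $Up$ contains $o$, so $\varphi(s)p\in\Omega$ for some $s\neq0$. Choose $t$ with $t^2s=-\frac12$. Then $up=\lambda(t)\varphi(s)p\in\Omega$. Thus the projective variety $uX^T$ lies in an affine space and is finite.

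By (F1), $h$ now acts invertibly on each $T_pX$, so the zero scheme of $h$ is the reduced set $X^T$. Translating by $u$ and using (1) gives part 3. ∎

We grade $\mathbb C[\Omega]=\mathbb C[x_1,\dots,x_n]$ by $\deg x_i=a_i$.

**Lemma 2.** *$H^*(X)=C(X)$ and $H_T^*(X)=C_T(X)$.*

*Proof.* By (F1) and Lemma 1, $H^*(X)$ is spanned by the classes of irreducible $B$-stable subvarieties $W$. Let $L$ be an ample $B$-equivariant line bundle. Any $B$-equivariant coherent sheaf $\mathcal F$ is a quotient of the $B$-bundle $H^0(X,\mathcal F\otimes L^m)\otimes L^{-m}$ for large $m$.

Apply this to $\mathcal O_W$ and to the successive kernels. Since $X$ is smooth, the $n$-th kernel is locally free. So $\mathcal O_W$ has a finite resolution by $B$-bundles, and $[W]\in C(X)$ by (F3). The equivariant statement follows from (F2) and the graded Nakayama lemma. ∎

We now turn both classes and polynomials into functions on the fixed points. For $\alpha\in H_T^*(Y)$ and $f\in\mathbb C[\Omega]$, put
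$$\bar\alpha(p)=(\alpha|_p)\big|_{v=1}\quad(p\in Y^T),\qquad\qquad \bar f(p)=f(up)\quad(p\in X^T).$$
Both operations are algebra homomorphisms. The value of $\overline{c_k^T(E)}$ at $p$ is the $k$-th elementary symmetric function of the eigenvalues of $h$ on the fibre $E_p$.

**Lemma 3.** *If $E$ is a $B$-bundle on $Y$, there is a polynomial $f\in\mathbb C[\Omega]$ of degree at most $2k$ with $\bar f=\overline{c_k^T(E)}$ on $Y^T$.*

*Proof.* Since $Y\cap\Omega$ is affine and $T$-stable, $E$ has sections $\sigma_j$ over it, of some weights $w_j$, that form a basis at $o$. They form a basis everywhere on $Y\cap\Omega$. Indeed, the locus where they fail is closed, $T$-stable and misses $o$, so it is empty.

Write $e\sigma_j=\sum_iN_{ij}\sigma_i$. Then $N_{ij}$ has weight $w_j-w_i+2$, and we extend it to a homogeneous polynomial of that degree on $\Omega$. Let $f$ be the sum of the principal $k\times k$ minors of
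$$M=\operatorname{diag}(w_j)+N.$$
We have $\deg M_{ij}\le w_j-w_i+2$, and the $w$'s cancel in each term of a principal minor. Hence $\deg f\le2k$.

Let $p\in Y^T$. The vector field $h+e$ vanishes at $up\in Y\cap\Omega$, and $M(up)$ is the matrix of $h+e$ acting on $E_{up}$. By (1), the isomorphism $u:E_p\to E_{up}$ intertwines $h$ with $h+e$. So $f(up)=\overline{c_k^T(E)}(p)$. ∎

## 4. The count

Let $V$ be the space of all functions $X^T\to\mathbb C$. For $d\in\mathbb Z$, define subspaces of $V$ by
$$G_d=\{\bar\alpha:\alpha\in H_T^{\le d}(X)\},\qquad F_d=\{\bar f:f\in\mathbb C[\Omega],\ \deg f\le d\}.$$

**Proposition 4.** *$G_d=F_d$ for all $d$.*

*Proof.* Lemma 2 and Lemma 3 (with $Y=X$) give $G_d\subset F_d$ for all $d$. It therefore suffices to prove
$$\dim G_d+\dim G_{2n-1-d}\;=\;\dim V\;=\;\dim F_d+\dim F_{2n-1-d}. \tag{2}$$

Both equalities come from one remark. Let $R$ be a graded free $\mathbb C[v]$-module of finite rank. A homogeneous basis of $R$ gives bases of both $R/vR$ and $R/(v-1)R$. The image of $R_{\le d}$ in $R/(v-1)R$ is spanned by the basis elements of degree at most $d$. Suppose that $R/vR$ is *symmetric*, meaning that its parts of degrees $j$ and $2n-j$ always have equal dimension. Then the dimensions of the images of $R_{\le d}$ and $R_{\le 2n-1-d}$ add up to $\dim R/(v-1)R$.

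*First equality.* Take $R=H_T^*(X)$. By (F2), it is free and $\alpha\mapsto\bar\alpha$ identifies $R/(v-1)R$ with $V$. The quotient $R/vR=H^*(X)$ is symmetric by Poincaré duality.

*Second equality.* The polynomial $q_i=e(x_i)$ is homogeneous of degree $a_i+2$. Take the graded ring
$$R=\mathbb C[x_1,\dots,x_n,v]\big/(q_1+a_1vx_1,\ \dots,\ q_n+a_nvx_n). \tag{3}$$
Since $q_i+a_ix_i=(h+e)(x_i)$, Lemma 1 shows that $f\mapsto\bar f$ identifies $R/(v-1)R$ with $V$. The image of $R_{\le d}$ is $F_d$.

A common zero of the $q_i$ is fixed by $U$, so it is $o$. By (F4), the $n$ relations in (3), followed by $v$, form a regular sequence, and so do $q_1,\dots,q_n$. Thus $v$ is a nonzerodivisor on $R$, and $R/vR=\mathbb C[\Omega]/(q_1,\dots,q_n)$ is finite-dimensional. So $R$ is free of finite rank, and $R/vR$ has Hilbert series
$$P(t)=\prod_{i=1}^n\frac{1-t^{a_i+2}}{1-t^{a_i}}.$$
Replacing $t$ by $1/t$ multiplies each factor by $t^{-2}$. Hence $P(t)=t^{2n}P(1/t)$, and $R/vR$ is symmetric. This proves (2). ∎

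## 5. The criterion

**Proposition 5.** *Suppose multiplication by $v$ is injective on $C_T(Y)$. Then the images of $H_T^*(X)\to H_T^*(Y)$ and $H^*(X)\to H^*(Y)$ are $C_T(Y)$ and $C(Y)$.*

*Proof.* The images lie in these subalgebras by Lemma 2.

Conversely, let $E$ be a $B$-bundle on $Y$. By Lemma 3 and Proposition 4, there is $\alpha\in H_T^{\le2k}(X)$ with $\bar\alpha=\overline{c_k^T(E)}$ on $Y^T$. The homogeneous components of $\alpha$ have even degree. After multiplying them by powers of $v$, we may assume $\alpha\in H_T^{2k}(X)$.

The homogeneous class $c_k^T(E)-\alpha|_Y\in C_T(Y)$ then restricts to zero on $Y^T$. By (F2) it is killed by a power of $v$, so it is zero. Thus $c_k^T(E)$ is a restriction from $X$. Forgetting the action, so is $c_k(E)$. ∎

**Proof that (a)⇔(b), and that these imply (c) and (d).** Each of (a) and (b) forces $H^{\mathrm{odd}}(Y)=0$. Then $H_T^*(Y)$ is free over $\mathbb C[v]$, so Proposition 5 applies and shows that (a) and (b) are equivalent. Condition (b) gives (d) by (F2) and the graded Nakayama lemma. Proposition 5 then gives (c). ∎

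## 6. The equivariant formulation

It remains to return from (c) or (d) to ordinary cohomology. This is not formal. For $T$ acting on itself, $H_T^*(T)=\mathbb C$ is generated by Chern classes, but $H^1(T)\ne0$. The next lemma uses projectivity to exclude such behaviour.

We use three standard properties of the mixed Hodge structure on rational cohomology ([D, §§8.2, 9.1], [PS]):

- The group $H^j$ of a projective variety has weights at most $j$.
- On any variety, the monomials of degree $2k$ in Chern classes of algebraic vector bundles span a pure substructure of weight $2k$.
- For an algebraic principal $\mathbb C^*$-bundle $Q\to Z$, the Gysin sequence $H^{j+1}(Q)\to H^j(Z)(-1)\to H^{j+2}(Z)$ is an exact sequence of mixed Hodge structures. Here the twist $(-1)$ raises weights by $2$.

**Lemma 6.** *Multiplication by $v$ is injective on $C_T(Y)$ for every $Y$.*

*Proof.* It suffices to work with rational coefficients in a fixed degree $2k$. Put $Q=Y\times(\mathbb C^{m+1}\setminus0)$ and $Z=Q/T$, with $m$ large. In degrees at most $2k+2$ we have $H^*(Q)=H^*(Y)$ and $H^*(Z)=H_T^*(Y)$. The Gysin sequence becomes
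$$H^{2k+1}(Y)\longrightarrow H_T^{2k}(Y)(-1)\xrightarrow{\ \pm v\ }H_T^{2k+2}(Y).$$
In the middle term, the kernel of $v$ has weights at most $2k+1$, while the span of the Chern monomials is pure of weight $2k+2$. So they meet in zero. ∎

**End of the proof of the Theorem.** By Lemma 6, Proposition 5 applies to every $Y$. In particular, (c)⇔(d). If (d) holds, then $v$ is injective on $H_T^*(Y)$, so the Gysin sequence shows that $H_T^*(Y)\to H^*(Y)$ is surjective. This gives (b). ∎

**Remark.** The count also recovers the results on which the first of the earlier proofs relied. Taking associated graded rings in Proposition 4 gives the Akyildiz–Carrell isomorphism $H^*(X)\cong\mathbb C[\Omega]/(q_1,\dots,q_n)$ [AC1]. In particular, $P(t)$ is the Poincaré polynomial of $X$, which is the generalized Kostant–Macdonald identity [AC2].
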